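# A Short Proof that Saturated and Labelled Quantum Bisimilarity Coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equivalence for quantum protocols should be justified by what observers can do, and should be checkable without enumerating the observers. Ceragioli, Gadducci, Lomurno and Tedeschi obtained one for the calculus lqCCS with tag-based schedulers, by showing that saturated and labelled bisimilarity coincide. We give a short proof of their theorem. Scheduled transitions are linear maps, and both bisimilarities say that two vectors score equally on every finite sequence of transitions and local quantum operations. An expansion law shows that contexts see nothing more, and each sequence can be run by one sequential observer. No up-to technique, tag renaming or cancellation lemma is needed.

**Keywords:** Quantum process calculi · Bisimulation congruences · Testing.

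## 1 Introduction

Quantum process calculi describe agents that exchange qubits and classical messages. Their behavioural equivalences are delicate, because an observer that resolves its choices by looking at an unmeasured qubit can separate systems that no experiment separates. The calculus lqCCS [3] was equipped in [1] with schedulers that see only syntactic tags, which rules such observers out.

The central theorem of [1] states that two equivalences coincide. *Saturated bisimilarity* $\sim_s$ compares the silent behaviour of systems in every parallel context. *Labelled bisimilarity* $\sim_l$ compares their labelled transitions and the qubits that they leave to the environment.

The proof in [1] treats each clause of $\sim_l$ with its own context, and must then remove what is left of that context. This takes lemmas on renaming tags, cancelling pending outputs and cancelling deadlock. It also takes a separate theorem stating that mixtures with the same density operator are bisimilar. That theorem and the converse inclusion rest on bisimulation up to convex hull and contexts.

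Consider two sources running the same process $P$, one on a fair mixture of $|0\rangle$ and $|1\rangle$, the other on a fair mixture of $|+\rangle$ and $|-\rangle$. If we record for each process the sum of its states weighted by their probabilities, both sources become $\frac12 I\cdot P$. Such records form a vector space, on which scheduled transitions act linearly. Convexity and indistinguishability then require no argument.

In this paper, we compare these vectors by *tests*, which are finite sequences of transitions and operations on the environment. Equality of all test scores is labelled bisimilarity, almost by definition. It is preserved by contexts, because a step of a composite system is a sum of steps of its component. Finally, a whole test can be compiled in advance into a single observer, whose final probability of survival is the score. The observer never has to be removed, so the cancellation lemmas disappear.

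**Related Works.** The theorem and the definitions are those of [1], none of whose lemmas we use. Its extended version [2] adds a semantics of quantum distributions and a decidable fragment. It still proves the coincidence above as an intermediate step, using the lemma on pending outputs [2, Appendix D].

Our vectors are the real span of those quantum distributions, an idea announced in [1] and close to Selinger's tuples of density matrices [7]. Transitions weighted by superoperators appear in [6]. The link between distribution bisimulation and language equivalence is known for probabilistic automata [8,9], and the view of bisimulations as subspaces is in [10]. Testing goes back to [12] and is studied for quantum processes in [4]. The closest precedent for our strategy is [11], which proves completeness for a quantum λ-calculus through a testing characterization. Our expansion law is a weighted form of Milner's [13], and the pieces of our observer adapt the one-step contexts of [1]. Our contribution is the proof obtained by combining these ideas.

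**Synopsis.** Section 2 fixes notation. Section 3 recalls the calculus and gives its linear semantics. Section 4 introduces tests and states the theorem and its consequences, and Section 5 concludes. The appendices contain the type system and the complete proofs.

## 2 Background

Distributions have finite support, and $\overline a$ is the point distribution on $a$.

We fix a finite set $\Sigma$ of qubit names, since nothing below changes the global register. For $A\subseteq\Sigma$, let $\mathcal H_A$ be the Hilbert space of the qubits in $A$, and $\operatorname{tr}_A$ the partial trace over them. A *state* is a positive operator of trace one on $\mathcal H_\Sigma$. States span the real space of Hermitian operators.

A *contraction* is an operator $K$ with $K^\dagger K\sqsubseteq I$. A *superoperator on $A$* is a map $X\mapsto\sum_jK_jXK_j^\dagger$, for finitely many operators $K_j$ on $\mathcal H_A$ with $\sum_jK_j^\dagger K_j\sqsubseteq I$. Operators are silently tensored with the identity on the remaining qubits. A *measurement* is a finite family $\mathbb M=\{M_0,M_1,\dots\}$ with $\sum_mM_m^\dagger M_m=I$. See [14] for these notions.

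## 3 The Scheduled Calculus

### 3.1 Syntax and Type System

Processes are generated by

$$
\begin{aligned}
P::={}&\mathbf 0_{\tilde e}\mid t{:}\tau.P\mid (t,t'){:}\tau.P\mid t{:}\mathcal E(\tilde e).P\mid t{:}\mathbb M(\tilde e\rhd x).P\mid t{:}c?x.P\mid t{:}c!e.P\\
\mid{}&\ \mathbf{if}\ e\ \mathbf{then}\ P\ \mathbf{else}\ P\mid P+P\mid P\parallel P\mid P\setminus c .
\end{aligned}
$$

Here $t,t'$ come from an infinite set of tags, and $\mathcal E$ is trace-preserving. Each channel $c$ carries Booleans, naturals or qubits. Expressions are built from variables and values by $\neg,\lor,\le,=$, where equality of qubits compares their names.

The *type* $\Sigma_P$ is the set of qubits that $P$ owns (Appendix A). The process $\mathbf 0_{\tilde e}$ owns $\tilde e$ and does nothing, and $\mathbf 0$ is the case of the empty tuple. A *configuration* $\langle\rho,P\rangle$ consists of a state and a closed typed process with $\Sigma_P\subseteq\Sigma$.

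### 3.2 Operational Semantics

A *scheduler* $s$ is a tag, a pair of tags, or the halting symbol $h$. An *action* $\mu$ is $\tau$ or a visible action $c!v$ or $c?v$. It is *legal at* $A\subseteq\Sigma$ if its value has the type of its channel, a sent qubit lies in $A$, and a received qubit lies in $\Sigma\setminus A$. We write $A\mu$ for $A$ with the sent qubit removed or the received qubit added, and $A\mu=A$ for other actions.

Prefixes have the following transitions, where $p_m=\operatorname{tr}(M_m\rho M_m^\dagger)$ and operators act on $\tilde q$:

$$
\begin{aligned}
\langle\rho,s{:}\tau.P\rangle&\xrightarrow{\tau}_s\overline{\langle\rho,P\rangle},\\
\langle\rho,t{:}\mathcal E(\tilde q).P\rangle&\xrightarrow{\tau}_t\overline{\langle\mathcal E(\rho),P\rangle},\\
\langle\rho,t{:}\mathbb M(\tilde q\rhd x).P\rangle&\xrightarrow{\tau}_t\textstyle\sum_{m:\,p_m>0}p_m\,\overline{\langle M_m\rho M_m^\dagger/p_m,\,P[m/x]\rangle},\\
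\langle\rho,t{:}c!e.P\rangle&\xrightarrow{c!v}_t\overline{\langle\rho,P\rangle}&&\text{if $e$ evaluates to $v$},\\
\langle\rho,t{:}c?x.P\rangle&\xrightarrow{c?v}_t\overline{\langle\rho,P[v/x]\rangle}&&\text{if $c?v$ is legal at }\Sigma_{t:c?x.P}.
\end{aligned}
$$

The last condition forbids receiving a qubit that one already owns. This is implicit in [1], where it is needed for targets to be typed.

A sum has the transitions of both summands, and a conditional has those of the selected branch. A restriction $P\setminus c$ has those of $P$ that do not use $c$, and it persists in the target. A parallel composition moves in two ways.

- *Interleaving.* One component moves and the other is unchanged, provided that the action does not receive a qubit owned by the other.
- *Synchronization.* One component performs $c!v$ under $t$ and the other performs $c?v$ under $t'$. This gives a $\tau$-transition under $(t,t')$.

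The *derivatives* of $P$ are the processes reached from $P$ in zero or more transitions, with any state allowed at each step.

**Assumption 1.** All processes, including those formed by applying a context, are *deterministic*. This means that every derivative satisfies:

- **(D1)** for each state, action and scheduler, there is at most one transition;
- **(D2)** for each tag, at most one output action is enabled under that tag.

This spells out the deterministic tagging that [1] adopts from [5]. The formula displayed in [1] is (D1), used there for processes in context as well. Condition (D2) is exactly what makes (D1) survive contexts with fresh tags, and the theorem is false without it (Remark A.1).

From now on, $\Delta$ and $\Theta$ are distributions over configurations and a deadlock element $\bot$, in which all processes have the same type. This is the *type* of the distribution, and $\overline\bot$ has every type. The *mass* is $|\Delta|=1-\Delta(\bot)$.

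Let $\mathrm{next}(C,\mu,s)$ be the target of the $(\mu,s)$-transition of $C$, or $\overline\bot$ if there is none. For a distribution $\delta$ of schedulers, the lifted semantics of [1] is

$$
\Delta\xrightarrow{\mu}_\delta\Delta_{\mu,\delta}:=\sum_{C,s}\Delta(C)\,\delta(s)\,\mathrm{next}(C,\mu,s).
$$

### 3.3 Linear Semantics

Let $V_A$ be the real vector space of finite sums $\xi=\sum_PX_P\cdot P$, where $P$ ranges over deterministic processes of type $A$ and $X_P$ is a Hermitian operator on $\mathcal H_\Sigma$. Superoperators act on the coefficients. We put

$$
\operatorname{tr}\xi=\sum_P\operatorname{tr}X_P,\qquad \mathrm{env}(\xi)=\sum_P\operatorname{tr}_AX_P,\qquad \xi\parallel R=\sum_PX_P\cdot(P\parallel R).
$$

A distribution $\Delta$ of type $A$ determines the vector

$$
[\![\Delta]\!]=\sum_{\langle\rho,P\rangle}\Delta(\langle\rho,P\rangle)\,\rho\cdot P\ \in V_A .
$$

Thus $|\Delta|=\operatorname{tr}[\![\Delta]\!]$, and $\mathrm{env}(\Delta):=\mathrm{env}([\![\Delta]\!])$ is the state visible to the environment.

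**Lemma 3.1.** *Suppose that $\langle\rho,P\rangle$ has a $(\mu,s)$-transition for some $\rho$. Then $\mu$ is legal at $\Sigma_P$. Moreover, there are finitely many nonzero superoperators $\mathcal F_i$ on $\Sigma_P$ and processes $P_i$ such that, for every state $\sigma$, the configuration $\langle\sigma,P\rangle$ has a $(\mu,s)$-transition whose target has vector $\sum_i\mathcal F_i(\sigma)\cdot P_i$.*

*Each $P_i$ is a derivative of type $\Sigma_P\mu$, with fewer prefixes than $P$ and no new tags. If $\mu$ is visible, then $s$ is a single tag and the sum is $\sigma\cdot P'$, in which case we write $P\xrightarrow{\mu}_sP'$.*

Define linear maps by $T_{\mu,s}(X\cdot P)=\sum_i\mathcal F_i(X)\cdot P_i$, or by $0$ if $P$ has no such transition. They are well defined by (D1), because states span the Hermitian operators. By construction,

$$
[\![\Delta_{\mu,\delta}]\!]=\sum_s\delta(s)\,T_{\mu,s}[\![\Delta]\!].\tag{1}
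$$

## 4 Behavioural Equivalence

### 4.1 Saturated and Labelled Bisimilarity

Contexts have the form $[\,\cdot\,]\parallel R$, and $\Delta\parallel R$ is defined pointwise, leaving $\bot$ fixed. We say that $R$ *fits* a distribution or vector of type $A$ if the composition respects typing and Assumption 1. That is, $\Sigma_R\subseteq\Sigma\setminus A$, the process $R$ is deterministic, and so is $P\parallel R$ for each $P$ in the support. A fitting context may share tags with the system.

Each distribution has exactly one $(\mu,\delta)$-successor, so the two transfer clauses in the definitions of [1] become one.

**Definition 4.1 (Saturated Bisimilarity).** The relation $\sim_s$ is the largest one such that $\Delta\sim_s\Theta$ implies that $\Delta$ and $\Theta$ have a common type, that $|\Delta|=|\Theta|$, and that

$$
(\Delta\parallel R)_{\tau,\delta}\sim_s(\Theta\parallel R)_{\tau,\delta}
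$$

for every $\delta$ and every $R$ fitting both.

For a superoperator $\mathcal E$, the distribution $\dot{\mathcal E}(\Delta)$ is $\Delta$ conditioned on $\mathcal E$. Each $\langle\rho,P\rangle$ is replaced by $\langle\mathcal E(\rho)/\operatorname{tr}\mathcal E(\rho),P\rangle$, its weight is multiplied by $\operatorname{tr}\mathcal E(\rho)$, and the weights are rescaled to total $|\Delta|$. If all the weights vanish we take $\overline\bot$. This case is left undefined in [1], and omitting it from the next definition gives the same relation.

**Definition 4.2 (Labelled Bisimilarity).** The relation $\sim_l$ is the largest one such that $\Delta\sim_l\Theta$ implies that $\Delta$ and $\Theta$ have a common type $A$, and

- $\mathrm{env}(\Delta)=\mathrm{env}(\Theta)$;
- $\dot{\mathcal E}(\Delta)\sim_l\dot{\mathcal E}(\Theta)$ for every superoperator $\mathcal E$ on $\Sigma\setminus A$;
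- $\Delta_{\mu,\delta}\sim_l\Theta_{\mu,\delta}$ for all $\mu$ and $\delta$.

### 4.2 Test Equivalence

**Definition 4.3 (Tests).** A *test for $A$* is the empty word $\varepsilon$, or a word $gw$ of one of two kinds.

- The step $g$ is a pair $(\mu,s)$, where $\mu$ is legal at $A$ and $s$ is a single tag if $\mu$ is visible. The word $w$ is a test for $A\mu$. We put $g\xi=T_{\mu,s}\xi$.
- The step $g$ is a contraction $K$ on $\mathcal H_{\Sigma\setminus A}$, where $A\ne\Sigma$. The word $w$ is a test for $A$. We put $g\xi=K\xi K^\dagger$.

The *score* of a test is the linear functional on $V_A$ given by $\varepsilon(\xi)=\operatorname{tr}\xi$ and $(gw)(\xi)=w(g\xi)$. A vector is *null* if all tests score zero on it. We write $\Delta\approx\Theta$ if the two have a common type and $[\![\Delta]\!]-[\![\Theta]\!]$ is null.

**Example 4.1.** Let $\Sigma=\{q\}$ and $P_U=t{:}c?x.\,t{:}U(x).\,t{:}c!x.\mathbf 0$. With $H$ the Hadamard gate, consider the test

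$$
H\ \ (c?q,t)\ \ (\tau,t)\ \ (c!q,t)\ \ |+\rangle\langle+| .
$$

It prepares the qubit, lends it to the process, takes it back and inspects it. It scores $1$ on $|0\rangle\langle0|\cdot P_I$ and $0$ on $|0\rangle\langle0|\cdot P_Z$.

**Theorem 4.1.** *For all $\Delta$ and $\Theta$,*

$$
\Delta\sim_l\Theta\iff\Delta\approx\Theta\iff\Delta\sim_s\Theta .
$$

The proof, given in Appendix B, has three steps. The clauses of $\sim_l$ are the closure properties of null vectors (Proposition B.1). A step of $\xi\parallel R$ is a sum of terms $\eta\parallel R'$, with $\eta$ null whenever $\xi$ is (Proposition B.2). Each test is run by one observer (Proposition B.3).

The observers used contain no sum or parallel composition, and at most one tag, which is fresh. Hence $\sim_s$ does not change if Definition 4.1 is restricted to any class of fitting contexts that includes these.

### 4.3 Assessment

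The other properties of $\sim_s$ established in [1] now follow at once.

**Corollary 4.1.**

1. *If $\Delta\sim_s\Theta$ and $R$ fits both, then $\Delta\parallel R\sim_s\Theta\parallel R$.*
2. *If $\Delta_i\sim_s\Theta_i$ for $i=1,2$, all of one type, then $p\Delta_1+(1-p)\Delta_2\sim_sp\Theta_1+(1-p)\Theta_2$ for $p\in[0,1]$.*
3. *If two mixtures of states satisfy $\sum_ip_i\rho_i=\sum_jq_j\sigma_j$, then $\sum_ip_i\overline{\langle\rho_i,P\rangle}\sim_s\sum_jq_j\overline{\langle\sigma_j,P\rangle}$.*

*Proof.* Replace $\sim_s$ by $\approx$. The first item is in Proposition B.2. The second holds because null vectors form a subspace. In the third, the two vectors are equal. ∎

## 5 Conclusions and Future Work

Under deterministic tagging, both bisimilarities of [1] are equality of a family of linear functionals. The argument covers entangled states, quantum input, sub-distributions and randomized schedulers uniformly.

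**Future Work.** Scores are linear in each step, and the maps $X\mapsto KXK^\dagger$ on a fixed environment span a finite-dimensional space. Finitely many contractions per environment therefore suffice in tests. Combined with a symbolic treatment of classical input, this may give a decision procedure beyond the fragment of [2].

## A Types and Determinism

The typing rules of [1] define $\Sigma_P$, a set of qubit names and variables, by the following partial recursion. Expressions must have the expected sorts, and bound variables are chosen fresh.

| Process | Type | Condition |
|---|---|---|
| $\mathbf 0_{\tilde e}$ | the entries of $\tilde e$ | entries distinct |
| $\tau$-prefix, classical input or output, or restriction, applied to $P$ | $\Sigma_P$ | none |
| $t{:}\mathcal E(\tilde e).P$ or $t{:}\mathbb M(\tilde e\rhd x).P$ | $\Sigma_P$ | entries distinct, in $\Sigma_P$, matching the arity |
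| quantum $t{:}c?x.P$ | $\Sigma_P\setminus\{x\}$ | $x\in\Sigma_P$ |
| quantum $t{:}c!e.P$ | $\Sigma_P\cup\{e\}$ | $e\notin\Sigma_P$ |
| sum or conditional with branches $P,Q$ | $\Sigma_P$ | $\Sigma_P=\Sigma_Q$ |
| $P\parallel Q$ | $\Sigma_P\cup\Sigma_Q$ | $\Sigma_P\cap\Sigma_Q=\emptyset$ |

Replacing an element of $\Sigma_P$ by a name outside $\Sigma_P$, or by a fresh variable, preserves typing and makes the same replacement in the type. Indeed, the type of each subterm consists of elements of $\Sigma_P$ and bound variables, and the replacement is injective on these.

*Proof of Lemma 3.1.* We use induction on the derivation. No side condition depends on the state, so the same derivation applies to every $\sigma$.

For a measurement, take the nonzero maps $X\mapsto M_mXM_m^\dagger$, with continuations $P[m/x]$. For $t{:}\mathcal E(\tilde q).P$ take $\mathcal E$, and for the other prefixes take the identity. Legality and types are read from the table, using the replacement property for quantum input.

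Sums, conditionals, restriction and interleaving keep the maps of their premise. The side condition of interleaving keeps the two types disjoint. A synchronization has the identity map, and at most moves one qubit from the sender's type to the receiver's.

Every transition consumes a prefix and creates no prefix or tag. Finally, $P_i$ is a derivative because $\mathcal F_i(\sigma)\neq0$ for some state $\sigma$. ∎

**Lemma A.1.** *If $P$ and $R$ are deterministic and share no tag or owned qubit, then $P\parallel R$ is deterministic.*

*Proof.* The hypothesis passes to derivatives, so it suffices to check (D1) and (D2) at $P\parallel R$. A scheduler whose tags lie on one side selects only moves of that side. A pair with one tag on each side selects only synchronizations. The action exchanged is then fixed by (D2) for the sender, and the target by (D1) for both sides. ∎

**Remark A.1.** This remark explains Assumption 1 and is not used in the proof. Contexts must be limited to those that preserve determinism, since $t{:}\tau.\mathbf 0\parallel t{:}\tau.\mathbf 0$ violates (D1).

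Asking for (D1) even just in contexts with fresh tags already forces (D2). Suppose that $P$ offers distinct outputs $c!v$ and $d!v'$ under $t$. For a fresh tag $u$, compose it with

$$
u{:}c?x.\,u{:}c!x.\mathbf 0+u{:}d?y.\,u{:}d!y.\mathbf 0,
$$

keeping one summand if $c=d$. The result has two different $\tau$-transitions under $(t,u)$. Conversely, (D1) and (D2) survive fresh contexts by Lemma A.1.

If (D2) is dropped, the theorem fails. Take $c\neq d$ and

$$
\Delta=\tfrac12\overline{\langle\rho,\,t{:}c!0.\mathbf 0+t{:}d!0.\mathbf 0\rangle}+\tfrac12\overline{\langle\rho,\mathbf 0\rangle},\qquad
\Theta=\tfrac12\overline{\langle\rho,\,t{:}c!0.\mathbf 0\rangle}+\tfrac12\overline{\langle\rho,\,t{:}d!0.\mathbf 0\rangle}.
$$

For every $\rho$ these have equal environments and identical successors, so $\Delta\sim_l\Theta$. Composing them with $u{:}c?x.\mathbf 0+u{:}d?x.\mathbf 0$ preserves (D1). Yet the $\tau$-successors under $(t,u)$ have masses $\frac12$ and $1$.

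## B Proofs of Section 4

**Lemma B.1.** *Let $\xi\in V_A$ be null. Then $T_{\mu,s}\xi$ is null for all $\mu$ and $s$, the vector $\mathcal E\xi$ is null for every superoperator $\mathcal E$ on $\Sigma\setminus A$, and $\mathrm{env}(\xi)=0$.*

*Proof.* If $g$ is a step, then $g\xi$ is null, because $w(g\xi)=(gw)(\xi)$. If $(\mu,s)$ is not a step, then $T_{\mu,s}\xi=0$ by Lemma 3.1. This proves the first claim.

If $A=\Sigma$, then $\mathcal E$ is a scalar and $\mathrm{env}(\xi)=\operatorname{tr}\xi=0$. Otherwise $\mathcal E\xi=\sum_jK_j\xi K_j^\dagger$ is a sum of null vectors. Moreover, for every unit vector $\psi$, the one-step test $|\psi\rangle\langle\psi|$ gives $\langle\psi|\mathrm{env}(\xi)|\psi\rangle=0$. Hence $\mathrm{env}(\xi)=0$. ∎

**Proposition B.1.** *The relations $\approx$ and $\sim_l$ coincide.*

*Proof.* Let $\Delta,\Theta$ have type $A$, and put $\xi=[\![\Delta]\!]-[\![\Theta]\!]$. Suppose that their environments agree, and let $\mathcal E$ be a superoperator on $\Sigma\setminus A$. Conditioning then rescales both by the same factor, so

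$$
\mathcal E\xi=\lambda\,\big([\![\dot{\mathcal E}(\Delta)]\!]-[\![\dot{\mathcal E}(\Theta)]\!]\big).\tag{2}
$$

Here $\lambda=\operatorname{tr}\mathcal E(\mathrm{env}(\Delta))/|\Delta|$, read as $0$ if $|\Delta|=0$. If $\lambda=0$, both conditioned distributions are $\overline\bot$.

Assume $\Delta\approx\Theta$. By Lemma B.1 the environments agree. By the same lemma with (2) and (1), we have $\dot{\mathcal E}(\Delta)\approx\dot{\mathcal E}(\Theta)$ and $\Delta_{\mu,\delta}\approx\Theta_{\mu,\delta}$. So $\approx$ satisfies the clauses of Definition 4.2, and is contained in $\sim_l$.

Conversely, we show by induction on the length of a test that it scores zero on $\xi$, for all pairs $\Delta\sim_l\Theta$. The empty test gives $\operatorname{tr}\mathrm{env}(\xi)=0$. For a test $gw$, equation (1) or (2) shows that $g\xi$ is a multiple of the difference vector of another $\sim_l$-related pair. Hence $w(g\xi)=0$. ∎

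**Lemma B.2 (Expansion).** *Let $R$ fit $\xi\in V_A$, and let $\mu$ be legal at $A\cup\Sigma_R$. Let $(\mathcal F_i,R_i)$ be the family given by Lemma 3.1 for the $(\mu,s)$-transition of $R$, empty if there is none. Then*

$$
T_{\mu,s}(\xi\parallel R)=(T_{\mu,s}\xi)\parallel R\;+\;\sum_i(\mathcal F_i\xi)\parallel R_i\;+\;S.\tag{3}
$$

*Here $S=0$ unless $\mu=\tau$ and $s=(t,t')$, in which case*

$$
S=\sum_{R\xrightarrow{c?v}_{t'}R'}(T_{c!v,t}\,\xi)\parallel R'\;+\sum_{R\xrightarrow{c!v}_{t}R'}(T_{c?v,t'}\,\xi)\parallel R'.
$$

*Finitely many summands are nonzero. Each of them is a vector $\eta\parallel R'$ of type $(A\cup\Sigma_R)\mu$ in which $R'$ fits $\eta$.*

*Proof.* By linearity, take $\xi=\rho\cdot P$ with $\rho$ a state. The right-hand side lists the ways in which $P\parallel R$ can move: $P$ alone, $R$ alone, or a synchronization. Legality of $\mu$ ensures the side condition of interleaving. Each way contributes the vector of its target if it is available, and zero otherwise. It remains to see that at most one is available.

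Transitions reduce the number of prefixes. So the three kinds change, respectively, only the left component, only the right one, and both. By (D1) for $P\parallel R$, different kinds cannot coexist.

Each synchronization under $(t,t')$ uses an output under $t$, which is also an output of $P\parallel R$. Two such outputs have the same action by (D2), and then come from the same side by (D1). They therefore give the same summand of $S$.

Finally, every process in the support of a summand is a derivative of some $P\parallel R$ with $P$ in the support of $\xi$. It is thus deterministic and of the stated type. ∎

**Proposition B.2.** *If $\xi$ is null and $R$ fits $\xi$, then $\xi\parallel R$ is null. Consequently, $\approx$ is preserved by fitting contexts and is contained in $\sim_s$.*

*Proof.* We show that every test scores zero on $\xi\parallel R$, by induction on its length, for all $\xi$ and $R$ at once. The empty test gives $\operatorname{tr}\xi=0$.

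For a test $gw$, we claim that $g(\xi\parallel R)$ is a finite sum of vectors $\eta\parallel R'$, with $\eta$ null and $R'$ fitting $\eta$. If $g$ is a contraction $K$, the only term is $(K\xi K^\dagger)\parallel R$. If $g=(\mu,s)$, the terms are those of (3). In both cases each $\eta$ is null by Lemma B.1, because $K$ and the $\mathcal F_i$ act on qubits outside the type of $\xi$. By induction, $w$ scores zero on every term.

Now let $\Delta\approx\Theta$, and let $R$ fit both. The masses agree by the empty test. The first claim gives $\Delta\parallel R\approx\Theta\parallel R$. By (1) and Lemma B.1, their $(\tau,\delta)$-successors are again related by $\approx$. So $\approx$ satisfies the clauses of Definition 4.1. ∎

**Proposition B.3.** *The relation $\sim_s$ is contained in $\approx$.*

*Proof.* Let $\Delta\sim_s\Theta$ and fix a test. Choose a tag $u$ that occurs in neither distribution nor in the test.

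*The observer.* By recursion on a test for $A$, we define an observer that owns all of $E=\Sigma\setminus A$. Put $R_\varepsilon=\mathbf 0_E$. The table defines $R_{gw}$, together with a list of schedulers for the step $g$. The variable $x$ is fresh, and $\mathbb M_K$ is the measurement $\{K,\sqrt{I-K^\dagger K}\}$.

| Step $g$ | Observer $R_{gw}$ | Schedulers |
|---|---|---|
| $(\tau,s)$ | $R_w$ | $s$ |
| $(c?v,t)$ | $u{:}c!v.\,R_w$ | $(u,t)$ |
| $(c!v,t)$, $v$ classical | $u{:}c?x.\ \mathbf{if}\ x=v\ \mathbf{then}\ u{:}\tau.R_w\ \mathbf{else}\ \mathbf 0_E$ | $(t,u)$, then $u$ |
| $(c!v,t)$, $v$ a qubit | $u{:}c?x.\ \mathbf{if}\ x=v\ \mathbf{then}\ u{:}\tau.R_w[x/v]\ \mathbf{else}\ \mathbf 0_{E,x}$ | $(t,u)$, then $u$ |
| $K$ | $u{:}\mathbb M_K(E\rhd x).\ \mathbf{if}\ x=0\ \mathbf{then}\ u{:}\tau.R_w\ \mathbf{else}\ \mathbf 0_E$ | $u$, then $u$ |

By legality of the steps and the replacement property, each observer is closed and has type $E$. It has no sum or parallel composition, so it is deterministic. By Lemma A.1, it fits every vector of type $A$ in which $u$ does not occur.

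*Running one step.* Let $\xi$ be such a vector. We claim that applying $T_{\tau,s}$ for the listed schedulers $s$, in order, sends

$$
\xi\parallel R_{gw}\quad\text{to}\quad(g\xi)\parallel R_w.\tag{4}
$$

Every move of the observer has scheduler $u$, and no move of $\xi$ involves $u$. So (3) simplifies as follows.

- For $(\tau,s)$, only $\xi$ can move, which gives $(T_{\tau,s}\xi)\parallel R_w$.
- For $(c?v,t)$, only the synchronization on the observer's output remains, which gives $(T_{c?v,t}\xi)\parallel R_w$.
- For $(c!v,t)$, the scheduler $(t,u)$ gives $\sum_{v'}(T_{c!v',t}\xi)\parallel G[v'/x]$, where $G$ is the conditional. The scheduler $u$ then annihilates the terms with $v'\ne v$, and leaves $(T_{c!v,t}\xi)\parallel R_w$.
- For $K$, the first $u$ performs the measurement. The second annihilates outcome $1$, and leaves $(K\xi K^\dagger)\parallel R_w$.

*Running the test.* Write $w$ for the whole test, and let $s_1,\dots,s_n$ be the concatenation of the lists of its steps. Since $u$ does not occur in $g\xi$, we can iterate (4) and obtain

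$$
\operatorname{tr}\big(T_{\tau,s_n}\cdots T_{\tau,s_1}(\xi\parallel R_w)\big)=w(\xi).\tag{5}
$$

Apply Definition 4.1 to $\Delta\sim_s\Theta$ with the schedulers $s_1,\dots,s_n$ in turn, using the context $R_w$ the first time and $\mathbf 0$ afterwards. The two resulting distributions have equal mass. The copies of $\mathbf 0$ do not affect these masses, since $T_{\tau,s}(\eta\parallel\mathbf 0)=(T_{\tau,s}\eta)\parallel\mathbf 0$ by (3). By (1) and (5), the masses are $w([\![\Delta]\!])$ and $w([\![\Theta]\!])$. The test was arbitrary, so $\Delta\approx\Theta$. ∎

*Proof of Theorem 4.1.* Proposition B.1 gives the first equivalence, and Propositions B.2 and B.3 give the second. ∎
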